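\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\d{\partial}
\def\CC{\mathcal C}
\def\eps{\varepsilon}
\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\title[Non-Uniqueness of Time-Dependent Coefficients]{Non-Uniqueness of Time-Dependent Hermitian Connections and Potentials in the Dynamic Schr\"odinger Equation on Compact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Dirichlet-to-Neumann map of the dynamic Schr\"odinger equation on a compact Riemannian manifold need not determine smooth, time-dependent Hermitian coefficients up to gauge, even when the metric is known and the whole boundary is measured. Every compact manifold with boundary of dimension at least two carries a metric and a connection for which two different real potentials have the same data. We also construct connections with different curvatures, and non-isometric metrics, which have the same data. Thus the non-stationary form of Ceki\'c's conjecture, which Tetlow proved under convexity assumptions, is false in general.
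\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the Problem}
Fix $T>0$ and a compact, connected, smooth Riemannian manifold $(M,g)$ with non-empty boundary and $\dim M\geq2$. On the bundle $M\times\C^n$, a \emph{connection form} is a one-form $A$ with skew-Hermitian values, and a \emph{potential} is a function $V$ with Hermitian values. Both may depend on time, and both are smooth on $[0,T]\times M$. Writing $\nabla^A=d+A$ and $\Delta_A=-(\nabla^A)^*\nabla^A$, we study
\begin{equation}\label{ibvp}
(i\d_t+\Delta_A+V)u=0\ \text{ in }(0,T)\times M,\qquad u|_{(0,T)\times\d M}=f,\qquad u|_{t=0}=0,
\end{equation}
where $f$ is smooth and $f=\d_tf=0$ at $t=0$. The Dirichlet-to-Neumann map is $\Lambda_{A,V}f=\nabla^A_\nu u|_{(0,T)\times\d M}$, with $\nu$ the outer unit normal.

If $G:[0,T]\times M\to U(n)$ is smooth and equals $\Id$ on $\d M$, then the gauge transformation
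\begin{equation}\label{gauge}
(A,V)\mapsto(G^{-1}AG+G^{-1}dG,\ G^{-1}VG+iG^{-1}\d_tG)
\end{equation}
preserves $\Lambda_{A,V}$. Tetlow \cite{T} proved that this is the only ambiguity on simple surfaces, and on manifolds of higher dimension with strictly convex boundary which carry a strictly convex function. We ask whether the same holds on every compact manifold, and show that it does not.

\subsection{History of the Problem}
For time-independent coefficients the known theorems need no geometric assumption. The boundary control method \cite{BK} recovers an arbitrary compact manifold, it applies to Schr\"odinger data by \cite{KKLM}, and it was extended to connection Laplacians in \cite{KOP}. For the stationary equation, Ceki\'c \cite{C} conjectured that the Dirichlet-to-Neumann map always determines a unitary connection up to gauge. The recent preprints \cite{O1,O2,CJLT} give stationary uniqueness on arbitrary smooth manifolds of dimension at least three, for metrics, rank two connections and real potentials respectively.

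For time-dependent coefficients, uniqueness and stability are known in Euclidean domains \cite{E,KS} and on simple manifolds \cite{KT}. Related scattering problems are treated in \cite{J1,J2}. The work closest to ours is \cite{T}, which proves the non-stationary form of Ceki\'c's conjecture in the two geometries above by a reduction to the ray transforms of \cite{PSU,PSUZ}. To our knowledge, no counterexample for \eqref{ibvp} on a compact manifold was known.

There are counterexamples for other problems. Those of \cite{OS} for the wave equation rest on finite speed of propagation, which is absent here. Those of \cite{DEHKN} concern stationary equations with a fixed potential or a fixed non-zero frequency. Unique continuation for the Schr\"odinger equation can fail for smooth complex potentials \cite{LZ}, whereas it holds for coefficients of Gevrey class $2$ in time \cite{FLL}. A failure of unique continuation concerns one solution. Equality of two Dirichlet-to-Neumann maps requires a single Hermitian potential to produce an exact cancellation for all solutions at once.

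\subsection{Surfaces of Revolution and Channels}\label{channels}
Let $X$ be the closed disc with polar coordinates $(x,\theta)$, $0\leq x\leq12$. Let $\alpha<1$, $\beta$ and $U_0$ be smooth real functions of $x$ supported in $[2,11]$, and let $W(t,x,\theta)$ be smooth, real and supported in the same annulus. Put $\rho=(1-\alpha)^{-1/2}$ for $x\geq1$, and extend $\rho$ to $[0,1]$ in a fixed way with $\rho=x$ near $0$. We set
\begin{equation}\label{gAV}
g=dx^2+\rho^2d\theta^2,\qquad A=\tfrac i2\rho^2\beta\,d\theta,\qquad V=\rho^{-1/2}(\rho^{1/2})''+\tfrac14\rho^2\beta^2-U_0+W,
\end{equation}
with $V=0$ for $x\leq1$. The substitution
\[
u=(2\pi\rho)^{-1/2}\sum_{m\in\mathbb Z}u_m(t,x)e^{im\theta-im^2t}
\]
is unitary, and we call $u_m$ the part of $u$ in \emph{channel} $m$. It turns $i\d_t+\Delta_A+V$, with the Dirichlet condition at $x=12$, into
\begin{equation}\label{P}
P=i\d_t-L+W,\qquad L=\bigoplus_mL_m,\qquad L_m=-\d_x^2+U_m\ \text{ for }x\geq1,\qquad U_m=U_0+\beta m-\alpha m^2 .
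\end{equation}
Here $L$ is self-adjoint. Multiplication by $W$ becomes a self-adjoint operator which is local in $(t,x)$, and whose $k$th derivative in $x$ has norm at most $\norm{\d_x^kW}_{L^\infty}$. We work in this representation until Section 5.

\subsection{Main Results}
In both theorems, $(M,g_0)$ is any manifold as in Section 1.1, $O$ is any open ball in its interior, and $T>0$ and $n\geq1$ are arbitrary. All metrics are smooth, independent of time and equal to $g_0$ outside $O$. All connection forms and potentials are smooth and supported in $O$.

\begin{theorem}\label{t1}
There exist a metric $g$, a time-independent connection form $A$, and real scalar potentials $V_1,V_2$ such that $\Lambda_{A,V_1}=\Lambda_{A,V_2}$, but $(A,V_1)$ and $(A,V_2)$ are not gauge equivalent. The difference $V_1-V_2$ is non-zero and independent of time.
\end{theorem}

\begin{theorem}\label{t2}
\textup{(a)} There exist a metric $g$ and connection forms $A_1,A_2$ such that $\Lambda_{A_1,0}=\Lambda_{A_2,0}$, but for no $t\in[0,T]$ are the connections $d+A_1(t)$ and $d+A_2(t)$ gauge equivalent.

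\textup{(b)} There exist triples $(g_1,A,V_1)$ and $(g_2,A,V_2)$ with the same Dirichlet-to-Neumann map, such that no diffeomorphism fixing $\d M$ carries $g_1$ to $g_2$.
\end{theorem}

Our metrics have closed geodesics. We do not decide whether uniqueness holds on all non-trapping manifolds.

The proof starts from two time-independent systems on $X$ which differ by the translation of a bump. Waves that pass over the bump hardly notice its position, so the two sets of data differ by a small smoothing operator. We remove this error by adding the \emph{same} time-dependent potential to both systems, in a sequence of thin layers. Each layer treats each matrix element of the error with four short pulses. These pass the signal through high channels which cannot escape to the boundary. In one of these channels the wave is reflected between the two possible positions of the bump, and so distinguishes the two systems. We tune the returning signal to cancel the given matrix element. One layer reduces an error $\eps$ to roughly $\eps^{5/4}$.

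Three ingredients are borrowed. Moving a bump along a surface of revolution is a classical way to preserve geodesic data; see \cite{CK}. Layers of increasing frequency which accumulate at a hypersurface come from counterexamples to unique continuation \cite{Pl,AB}. The repeated cancellation of errors by products of fast oscillations goes back to Nash \cite{N}.

Section 2 defines the time-independent coefficients and proves estimates for the forward problem. Section 3 constructs three kinds of special solutions. Section 4 carries out one cancellation step, and Section 5 proves the theorems.

\section{The Forward Problem}

\subsection{The Time-Independent Coefficients}
Let $\delta=10^{-3}$, let $\mu_0$ be large, and put $\mu_{q+1}=\mu_q^{11/10}$. Let $N_q\to\infty$ be integers with
\begin{equation}\label{adm}
1000\leq N_q\leq N_{q+1}\leq N_q+1,\qquad N_q\leq\log\log\mu_q .
\end{equation}
They will be chosen in Section 5. Set
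\[
\lambda_q=\mu_q^{1/N_q},\qquad w_q=\lambda_q^{-1-2\delta},\qquad K_q=\mu_q^{370},\qquad\kappa_q=\mu_q^{400},\qquad\eps_q=\mu_q^{-N_q}.
\]
Then $\lambda_q^{1.05}\leq\lambda_{q+1}\leq\lambda_q^{1.1}$, $K_{q+1}=\mu_q^7\kappa_q$ and $2^q\log^2\mu_q\leq\lambda_q^\delta$.

\emph{All constants below are independent of $q$, of $\mu_0$, of the sequence $(N_q)$ and of the channels involved.} They may depend on $T$. We assume that $\mu_0$ exceeds such a constant. A quantity arising at level $q$ is \emph{negligible} if its norm is at most $C_k\lambda_q^{-k}$ for every $k$. This notion is the same at adjacent levels. We write $\approx$ for equality up to a negligible term.

Fix $b\in C^\infty(\R)$, supported in $[0,1]$ and symmetric about $\frac12$, with $b(x)=e^{-1/x}$ for small $x>0$, $b'>0$ on $(0,\frac13)$ and $b=1$ on $[\frac13,\frac23]$. A bump $h\,b((x-x_0)/w)$ has \emph{height} $h\in\R$, and its \emph{plateau} is the middle third of its support. Put
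\[
x_1=10,\qquad x_{q+1}=x_q+5w_q,\qquad b_{q,i}(x)=b\Big(\frac{x-x_q}{w_q}-i\Big),\qquad\omega(r)=4r(1-r),
\]
so that $\sup x_q<11$. For $j=1,2$ we define $L_j$ by \eqref{P} with
\begin{equation}\label{U}
\begin{split}
U_{j,m}={}&S_{j,m}+v_j+\lambda_0^{2+4\delta}b(x-9)+\sum_{q\geq1}4\lambda_q^2\,\omega\Big(\frac m{4\kappa_q}\Big)b\big(2^q(x-5)-1\big)\\
&+\sum_{q\geq1}\lambda_q^3\,\omega\Big(\frac m{2\kappa_q}\Big)(b_{q,0}+b_{q,2})+\sum_{q\geq1}\lambda_q^3\frac m{\mu_q}\Big[\Big(1-\frac m{2K_{q+1}}\Big)b_{q,3}-b_{q,4}\Big].
\end{split}
\end{equation}
Here $v_1=b(x-6)$ and $v_2=b(x-4)$, while
\[
S_{1,m}=h_mb(x-2)+h_m'b(x-3),\qquad S_{2,m}=h_m'b(x-2)+h_mb(x-3).
\]
We take $(h_m,h_m')=(0,0)$ for Theorem \ref{t1}, $(m-\frac12m^2,-\frac12m^2)$ for Theorem \ref{t2}(a), and $(-\frac12m^2,0)$ for Theorem \ref{t2}(b). The expression \eqref{U} is quadratic in $m$. The terms of index $q$ contribute $O(\lambda_q^3w_q^{-k}/\mu_q)$ to the $C^k$ norms of $\alpha$ and $\beta$. Since $N_q\to\infty$, these functions are smooth, and $\alpha\leq\frac12$.

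We call the bumps in the three sums the \emph{mirror}, the \emph{inner walls} and the \emph{outer walls} of level $q$. Between the inner walls lies the interval $\Gamma_q=[x_q+w_q,x_q+2w_q]$, on which $L_j=-\d_x^2$ in every channel. Let $\Gamma_q'$ be its middle half. We shall use three properties of \eqref{U}.
\begin{itemize}
\item If $\mu_q<|m|\leq K_{q+1}$, one outer wall of level $q$ has height at least $\lambda_q^3/2$.
\item If $0\leq m-\kappa_q\leq\mu_q^{393}$, both inner walls of level $q$ have the same height, which is at least $\lambda_q^3/2$. We call $m$ a \emph{storage channel}.
\item If $0\leq m-2\kappa_q\leq\mu_q^{393}$, the inner walls of level $q$ have height in $[-1,0]$, and the mirror of level $q$ has height in $[3\lambda_q^2,4\lambda_q^2]$. All walls and mirrors of levels $1,\dots,q-1$ have negative height. We call $m$ an \emph{echo channel}.
\end{itemize}
For $x>7$ the expressions $L_1,L_2$ agree, and we write $L$ for both.

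\subsection{Two Lemmas in One Dimension}
The first lemma is the Liouville--Green approximation, in a form which is uniform for very negative potentials.

\begin{lemma}\label{wkb}
Let $z=E+i\gamma$ with $0\leq\gamma\leq E^{1/2}$. Let $U$ be smooth and real on an interval of length at most $12$, with
\begin{equation}\label{slow}
U\leq E/2,\qquad|U^{(k)}|\leq C_k(E-U)E^{0.49k}\quad(k\geq1).
\end{equation}
Given $N$, for large $E$ there is a function $y$ with $|y|\sim(E-U)^{1/2}$, $|y'|\leq|y|^2$ and $|\Imag y|\leq C$, which has the following properties. Its value at $x$ depends only on $z$ and the jet of $U$ at $x$, and equals $\sqrt z$ where this jet vanishes. If $\varphi_\pm=y^{-1/2}\exp(\pm i\int y)$, then every solution of $-\varphi''+U\varphi=z\varphi$ satisfies
\[
(\varphi,\varphi')=\sum_\pm c_\pm(x)(\varphi_\pm,\varphi_\pm'),\qquad|c(x)-c(x')|\leq CE^{-N}|c(x')| .
\]
\end{lemma}

\begin{proof}
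Put $F(y)=\frac14((\log y)')^2-\frac12(\log y)''$. For any $y$ we have $\varphi_\pm''=(F(y)-y^2)\varphi_\pm$, and the Wronskian is $-2i$. Define $y_0=(z-U)^{1/2}$ and $y_{l+1}=(z-U+F(y_l))^{1/2}$, allowing for the moment all $|z-E|\leq E/4$. By induction,
\[
(\log y_l)'=O(E^{0.49}),\qquad\log(y_{l+1}/y_l)=O(E^{-0.02(l+1)}),\qquad y_l-y_0=O(E^{0.48}),
\]
and each further derivative costs a factor $E^{0.49}$. For $y=y_{l+1}$ we get $\varphi_\pm''+(z-U)\varphi_\pm=(F(y_{l+1})-F(y_l))\varphi_\pm$, and the last coefficient is $O(E^{-N})$ if $l$ is large. The function $y-y_0$ is holomorphic in $z$ and real for real $z$. Cauchy's estimate therefore gives $|\Imag y|\leq C\gamma E^{-1/2}\leq C$. Variation of constants finishes the proof.
\end{proof}

To check \eqref{slow}, note that $|b^{(k)}|\leq C_kb(1+|\log b|)^{2k}$. Treating separately the set where $b<\mu^{-2000}$, we see that a bump $U$ of width $w$ and height $h\in[-\mu^{1000},E/2]$ satisfies, for large $\mu$ and $E$,
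\begin{equation}\label{bump}
|U^{(k)}|\leq C_k(E-U)(w^{-1}\log^2\mu)^k .
\end{equation}

Let $I=(-1,T+1)$. Unless indicated otherwise, norms and inner products are those of $L^2(I\times X)$, linear in the first argument. We say that $u$ is \emph{$s$-smooth} on an interval $S$ of values of $x$ if
\[
\norm{L^ku}_{L^2(I\times S)}\leq C_ks^{2k}\qquad(k\geq0),
\]
where $L$ acts as a differential expression, without boundary conditions.

\begin{lemma}\label{wall}
Let $s\geq\lambda_q$ and $|S|\geq1/(3s)$, and let $u$ be $s$-smooth on $S$. Suppose that, in each channel of $u$, the function $U_m$ equals a constant $H\geq s^{2+\delta}$ on $S$. Then $u$ and $\d_xu$ are negligible on the middle half of $S$.
\end{lemma}

\begin{proof}
For real $\zeta\in C_0^\infty(S)$ we have, in each channel,
\[
\norm{\d_x(\zeta u)}^2+H\norm{\zeta u}^2=\Real\pair{\zeta Lu,\zeta u}+\norm{\zeta'u}^2 .
\]
Thus $\norm{\zeta u}\leq H^{-1}\norm{\zeta Lu}+H^{-1/2}\norm{\zeta'u}$. Apply this to the functions $s^{-2l}L^lu$ on $k$ nested intervals. Each step gains a factor $C_ks^{-\delta/2}$, which proves the claim for $u$. The identity then gives the claim for $\d_xu$.
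\end{proof}

\subsection{The Difference of the Solution Operators}
Write
\[
I_q=(-2^{-q},T+2^{-q}),\qquad\CC=\{x>9\},\qquad\Omega_q=\{x>x_q\},
\]
and let $\Pi_K$ be the projection onto the channels $|m|\leq K$.

A \emph{correction of level $q$} is a smooth real function $W_q$, supported where $(t,x)\in I_q\times\Gamma_q'$, which is a trigonometric polynomial in $\theta$ of degree at most $2\kappa_q$ and satisfies
\begin{equation}\label{corr}
|W_q|\leq1,\qquad|\d_x^kW_q|\leq C_k\lambda_q^{(1+3\delta)k}.
\end{equation}
The constants here are those produced by the explicit formulas of Section 4. They depend only on $b$ and on fixed cut-off functions.

For a finite sum $W$ of corrections, let $P_j=i\d_t-L_j+W$. Let $R_j$ be its inverse on $I$ with zero initial data, and write $R_j^0$ when $W=0$. These operators are causal. Since the propagators are unitary, $\norm{R_j}\leq C$ and
\begin{equation}\label{energy}
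\norm{e^{-\gamma t}R_jF}\leq\gamma^{-1}\norm{e^{-\gamma t}F}\qquad(\gamma>0).
\end{equation}
The adjoint $R_j^*$ is the inverse of $P_j$ with zero final data. The results of this section, and Lemmas \ref{nonres} and \ref{storage} below, hold for the adjoints with the same proofs.

\begin{lemma}\label{static}
Let $r\geq0$ and $D^0=1_\CC(R_1^0-R_2^0)1_\CC\Pi_{2K_{r+1}}$. Then $D^0f$ is $\lambda_r^{1+\delta}$-smooth on $\CC$ for $\norm f\leq1$. Moreover, $1_JD^01_J\approx0$ for every time interval with $|J|\leq10\lambda_r^{-1-3\delta}$. If $v_2$ is replaced by $v_1$ in $L_2$, the last statement holds for $|J|\leq\lambda_r^{-1/2}$.
\end{lemma}

\begin{proof}
Fix $|m|\leq2K_{r+1}$. Put $\Xi=\lambda_r^{1+\delta}$ and
\[
\mathsf d(z)=1_\CC\big((z-L_{1,m})^{-1}-(z-L_{2,m})^{-1}\big)1_\CC ,
\]
so that $\norm{\mathsf d(z)}\leq2$ for $\Imag z\geq1$. Let $f$ be a unit vector supported in $\CC$ and $u_j=(z-L_{j,m})^{-1}f$.

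The function $u_1-u_2$ solves the homogeneous equation for $x>7$, and on $[8,9]$ it is a combination of $e^{\pm i\sqrt zx}$. On the middle third of $[8,9]$, it and its derivative are therefore $O(|z|e^{-\Imag\sqrt z/3})$. Cutting it off there and applying the resolvent, we obtain
\begin{equation}\label{damp}
\norm{\mathsf d(z)}\leq C|z|e^{-\Imag\sqrt z/3}\qquad(\Imag z\geq1).
\end{equation}

Next let $z=E+i$ with $E\geq\Xi^2$. Condition \eqref{slow} holds for $U_{j,m}$ on $[1,8]$. For $S_{j,m}$, $v_j$ and the mirrors of level at most $r$, this follows from \eqref{bump}. A mirror of level $p>r$ has height $O(1/\mu_p)$, so its derivatives are bounded uniformly in $p$. The two potentials consist of the same bumps in different positions. Hence $\int_1^8y\,dx$ in Lemma \ref{wkb} is the same for both.

Let $\tilde u$ solve the second equation on $[1,8]$, with $\tilde u=u_1$ on $[1,2]$. By Lemma \ref{wkb}, $\tilde u-u_1=O(E^{-N})$ in $C^1([7,8])$ for every $N$. Replace $u_1$ by $\tilde u$ on $[1,7]$ and interpolate on $[7,8]$. The resulting function solves $(z-L_{2,m})u=f+O(E^{-N})$ and equals $u_1$ on $\CC$. Together with \eqref{damp} for negative $E$, this proves
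\begin{equation}\label{high}
\norm{\mathsf d(E+i)}\leq C_k|E|^{-k}\qquad(|E|\geq\Xi^2).
\end{equation}
Plancherel's theorem in $e^tL^2$ now gives $\norm{\d_t^kD^0}\leq C_k\Xi^{2k}$. Since $LD^0f=i\d_tD^0f$ on $\CC$, the first claim follows.

Now let $\Imag z=\gamma=\lambda_r^{1+3\delta}$. If $|\Real z|\leq\Xi^2$, then $\Imag\sqrt z\geq\lambda_r^{2\delta}/3$, and $\mathsf d(z)$ is negligible by \eqref{damp}. Otherwise, the set appearing in \eqref{high} has harmonic measure at least $\frac12$ at $z$ in $\{\Imag z>1\}$. As $\log\norm{\mathsf d}$ is subharmonic and bounded above, $\mathsf d(z)$ is again negligible. Thus $e^{-\gamma t}D^0e^{\gamma t}\approx0$, which gives the second claim.

If $v_2$ is replaced by $v_1$, the potentials differ only on $[2,4]$. We then apply Lemma \ref{wkb} on $[1,5]$ and interpolate on $[4,5]$. No mirror lies there, so the whole proof works with $\lambda_r^{1/3}$ in place of $\lambda_r$.
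\end{proof}

The next lemma uses no derivatives of $W$ in $t$ or $\theta$. This is what permits very fast oscillations in those variables.

\begin{lemma}\label{smooth}
Let $W=W_1+\dots+W_p$ and $s\geq\lambda_p^{1+3\delta}$. If an interval $S\subset\CC$ contains $\Gamma_1,\dots,\Gamma_p$, then $(1+R_j^0W)^{-1}$ preserves $s$-smoothness on $S$.
\end{lemma}

\begin{proof}
Let $|u|_k=\norm u_{L^2(S)}+s^{-2k}\norm{L^ku}_{L^2(S)}$. On each $\Gamma_i$, $i\leq p$, we have $L=-\d_x^2$ and $|\Gamma_i|\geq1/s$. By \eqref{corr}, the Leibniz rule and interpolation on $\Gamma_i$, the function $Wu(t)$ lies in the domain of $L_j^k$, and $\norm{L_j^kWu(t)}_{L^2(X)}\leq C_ks^{2k}|u(t)|_k$. Since $L_j^k$ commutes with $R_j^0$,
\[
|R_j^0Wu(t)|_k\leq C_k\int_{-1}^t|u(t')|_k\,dt' .
\]
The Neumann series therefore converges in this norm.
\end{proof}

\begin{proposition}\label{forward}
Let $p\geq0$, $r\in\{p,p+1\}$, $W=W_1+\dots+W_p$ and $D=1_\CC(R_1-R_2)1_\CC$. Let $f=\Pi_{K_{r+1}}f$ with $\norm f\leq1$.
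\begin{enumerate}
\item[(i)] Up to a negligible operator, $R_j$ changes the channel by at most $K_{p+1}/100$.
\item[(ii)] On $\CC$ we have $Df\approx u$, where $P_1u=0$ and $u$ is $s$-smooth. Here $s=\lambda_r^{1+3\delta}$ if $r=p\geq1$, and $s=\lambda_r^{1+\delta}$ otherwise.
\item[(iii)] $1_JD1_Jf\approx0$ if $|J|\leq10\lambda_r^{-1-3\delta}$. If $v_2$ is replaced by $v_1$, this holds for $|J|\leq\lambda_r^{-1/2}$.
\item[(iv)] If $r=p\geq1$, then $(\Pi_{K_{r+1}}-\Pi_{\mu_r})Df\approx0$ on $\Omega_{r+1}$. If $r=p=0$, then $Df\approx0$ on $\Omega_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The operator $(WR_j^0)^l$ has norm at most $C^l/l!$ and changes the channel by at most $2l\kappa_p$. This proves (i), and the same statement for $(1+WR_j^0)^{-1}$. We may assume that $f$ is supported in $\CC$. The identity
\begin{equation}\label{resolvent}
R_1-R_2=(1+R_1^0W)^{-1}(R_1^0-R_2^0)(1+WR_2^0)^{-1}
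\end{equation}
then shows that $Df\approx u=(1+R_1^0W)^{-1}D^0(1+WR_2^0)^{-1}f$ on $\CC$. This function solves $P_1u=0$ there, and Lemmas \ref{static} and \ref{smooth} give (ii). All three factors are causal, so Lemma \ref{static} also gives (iii).

For (iv), consider the plateau of the outer wall of level $r$ which is high in the given channel. When $r=0$, use the plateau of $b(x-9)$. Let $\zeta$ pass from $0$ to $1$ in the middle half of this plateau. Then $\zeta u_m=R_1^0[\d_x^2,\zeta]u_m$. By Lemma \ref{wall}, the right-hand side is negligible, also after summation over the channels in question.
\end{proof}

\section{Construction of Special Solutions}

In this section and the next we fix $q\geq1$ and corrections $W_1,\dots,W_{q-1}$. The operators $P_j$, $R_j$ and $D$ refer to their sum. We omit the index $q$ from $\lambda,\mu,\kappa,K,w,\eps,\Gamma,\Gamma'$, and put
\[
s=\lambda^{1+4\delta},\qquad\tau=\lambda^{-1-3\delta},\qquad\tau'=\lambda^{-1+2\delta}.
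\]
Let $\chi(x)$ pass from $0$ to $1$ in the interior of $\Gamma'$. Like all cut-offs below, it is obtained from a fixed function by translation and scaling. Put $Q=[\d_x^2,\chi]$, so that $Q^*=-Q$. We call $u$ \emph{regular} if
\begin{equation}\label{regular}
\norm{\d_t^k\d_x^lu}_{L^2(I\times\Gamma)}\leq C_{kl}s^{2k+l}\qquad(k,l\geq0).
\end{equation}

Let $J\subset I_q$ be an interval with $|J|\leq\tau$, and let $c\in C_0^\infty(J\times\Gamma')$ satisfy the bounds \eqref{regular} in the supremum norm. For integers with $\kappa/2\leq|\ell-m|\leq2\kappa$, the \emph{pulse} $B[c;m,\ell]$ is multiplication by
\[
c(t,x)\,e^{i(\ell-m)\theta-i(\ell^2-m^2)t}.
\]
In the representation of Section \ref{channels}, it sends channel $m'$ to channel $m'+\ell-m$ with the factor
\begin{equation}\label{phase}
c(t,x)\,e^{2i(\ell-m)(m'-m)t}.
\end{equation}
Its adjoint is $B[\bar c;\ell,m]$. We first show that only the channel $m'=m$ has a lasting effect.

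\begin{lemma}\label{nonres}
Let $u$ be regular with $u_m=0$, and let $F=B[c;m,\ell]u$. Then $R_1F\approx R_2F\approx a$ for some $a$ supported in $J\times\Gamma'$.
\end{lemma}

\begin{proof}
By \eqref{phase}, each channel of $F$ has the form $e^{i\eta t}F_0$ with $|\eta|\geq\kappa$, and the functions $F_0$ together form a regular function. Let $P_0=i\d_t+\d_x^2$, and put $a=-e^{i\eta t}\sum_{l<k}\eta^{-l-1}P_0^lF_0$ in that channel. Since $P_j=P_0$ on $\Gamma$, we get $P_ja=F+O((s^2/\kappa)^k)$. Apply $R_j$ and note that $k$ is arbitrary.
\end{proof}

In a storage channel, the inner walls confine a wave, and its ground state component retains one complex number.

\begin{lemma}\label{storage}
For each storage channel $\ell$ there is a function $\mathsf e=e^{-iE_0t}e_0(x)$ on $I\times\Gamma$, with $0<E_0\leq\pi^2w^{-2}$ and $|\d_x^k(1/e_0)|\leq C_kw^{-k}$ on $\Gamma'$, which has the following property. Let $F$ be regular, lie in channel $\ell$ and be supported in $J\times\Gamma'$. Then $DF\approx0$, and on $\Gamma$, at times after $J$,
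\[
R_jF\approx-i\pair{F,\mathsf e}\mathsf e+e^{-iE_0t}F^\perp .
\]
Here $F^\perp$ lies in channel $\ell$ and $\norm{F^\perp}\leq C$. Moreover, $\pair{F^\perp,Y}\approx0$ whenever $Y$ is compactly supported in $I\times\Gamma$ and $\norm{\d_t^kY}\leq C_k\lambda^{(2+2\delta)k}$ for all $k$. The same holds for $R_j^*$ at times before $J$, with $+i$ in place of $-i$.
\end{lemma}

\begin{proof}
Let $L^c$ be the Dirichlet realisation of $L_\ell$ on the smallest interval containing the plateaus of both inner walls. Rescale $\Gamma$ to unit length. The walls then have height at least $\lambda^3w^2/2$, which tends to infinity with $\lambda$. By monotone convergence of quadratic forms, the first two eigenvalues and the ground state tend to those of the Dirichlet Laplacian on the unit interval. Thus the first two eigenvalues of $L^c$ satisfy $E_0\leq\pi^2w^{-2}$ and $E_1-E_0\geq w^{-2}$. By symmetry, the normalised ground state equals $e_0=c_0w^{-1/2}\cos(\sqrt{E_0}(x-x_*))$ on $\Gamma$, where $x_*$ is the midpoint and $c_0\sim1$. This gives the bounds for $1/e_0$.

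Let $u=-i\int_{-1}^te^{-i(t-t')L^c}F(t')\,dt'$. It is $s$-smooth, because $(L^c)^kF=(-\d_x^2)^kF$. By Lemma \ref{wall}, we can cut it off in the two plateaus so that $P_j(\zeta u)\approx F$. Hence $R_jF\approx\zeta u$ for both $j$.

After $J$, the ground state component of $u$ is $-i\pair{F,\mathsf e}\mathsf e$. The rest is $e^{-itL^c}\xi$ with $\xi\perp e_0$ and $\norm\xi\leq C$. Put $F^\perp=e^{-it(L^c-E_0)}\xi$. Integrating by parts $k$ times in $t$ gives $|\pair{F^\perp,Y}|\leq C_k(w^2\lambda^{2+2\delta})^k=C_k\lambda^{-2\delta k}$.
\end{proof}

In an echo channel, a wave of energy $\lambda^2$ travels from $\Gamma$ to the mirror and back. It meets $v_1$ but not $v_2$.

\begin{lemma}\label{echo}
Let $\ell$ be an echo channel, and let $J\subset I_q$ be an interval of length $\tau'$. There are intervals $J',J''\subset J$ of length at most $\tau$, with $J'$ ending before $J''$ begins, and functions $\phi\in C_0^\infty(J'\times\Gamma')$ and $\phi'\in C_0^\infty(J''\times\Gamma')$ in channel $\ell$, such that
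\[
|\pair{D\phi,\phi'}|\geq\lambda^{-2},\qquad|\d_t^k\d_x^l\phi|+|\d_t^k\d_x^l\phi'|\leq C_{kl}\lambda^{3+2k}w^{-l}.
\]
\end{lemma}

\begin{proof}
Put $E=\lambda^2$, $\gamma=\lambda^{1-\delta}$ and $z=E+i\gamma$. Let $x_-$ be the left end of the plateau of the mirror of level $q$, and let $x_+$ be the right end of its support. Between $x_-$ and the right end of $\Gamma$, let $U$ be $U_{j,\ell}$ with $v_j$ and the inner wall of level $q$ removed. The removed terms are bounded by $1$. Solve
\[
-\varphi''+U\varphi=z\varphi,\qquad\varphi(x_-)=0,\qquad(|\varphi'|^2+E|\varphi|^2)(x_+)=E .
\]
To the right of $x_+$, condition \eqref{slow} holds by \eqref{bump}, since $w_{q-1}^{-1}\log^2\mu\leq\lambda^{0.96}$ and $\lambda_0^{2+4\delta}\leq E/2$. Lemma \ref{wkb} gives $|\varphi|\leq C$ there, and $|\varphi^{(k)}|\leq C_k\lambda^k$ on $\Gamma$. It also gives
\[
\varphi=a_+e^{i\sqrt zx}+a_-e^{-i\sqrt zx}\ \text{ on }[6,7],\qquad|a_+|+|a_-|\sim1 .
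\]

We next bound $\varphi$ on $[x_-,x_+]$, where $U'\leq0$. In this paragraph, norms are taken on that interval. The function $\mathcal E=|\varphi'|^2+(E-U)|\varphi|^2$ satisfies
\[
\mathcal E'=|U'||\varphi|^2+2\gamma\Imag(\varphi\bar\varphi'),\qquad\mathcal E(x_-)\geq0,\qquad\mathcal E(x_+)=E .
\]
Hence $\sup\mathcal E$ and $\int|U'||\varphi|^2$ are at most $Z=E+2\gamma\norm\varphi\norm{\varphi'}$. Where $U\leq E/2$ we have $E|\varphi|^2\leq2\mathcal E$, and where $E/2\leq U\leq2E$ we have $|U'|\geq E/C$. Thus $E\int_{U\leq2E}|\varphi|^2\leq CZ$. Combining this with
\[
\norm{\varphi'}^2+\int(U-E)|\varphi|^2=\Real(\varphi'\bar\varphi)(x_+)\leq\lambda,
\]
we get $\norm{\varphi'}^2+E\norm\varphi^2\leq CZ$. Since $\gamma/\lambda$ is small, it follows that $\norm\varphi\leq C$.

Now $\Imag(\varphi'\bar\varphi)(6)=-\gamma\int_{x_-}^6|\varphi|^2=O(\gamma)$, which gives $|a_+|^2-|a_-|^2=O(\lambda^{-\delta})$. Therefore
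\begin{equation}\label{lower}
\Big|\int v_1\varphi^2dx\Big|=2|a_+a_-|\int v_1\,dx+O(\lambda^{-1})\geq1/C .
\end{equation}
On the plateau, $\varphi$ is a multiple of $\sinh(\sqrt{H-z}\,(x-x_-))$ with $H\geq3E$. It is therefore negligible, with its derivative, on the left half of the plateau. Cut off $\varphi$ there and multiply by $1-\chi$. We obtain $\Phi$ in channel $\ell$, vanishing on $\supp v_2$, with $\Phi=O(1)$ and $(L_j-z)\Phi=Q\varphi+O(1)$ in $L^2(X)$.

Let $\tilde R$ be the solution operator of the second system with $v_2$ replaced by $v_1$. Then $\tilde R-R_2=R_2(v_1-v_2)\tilde R$. Take a real bump $\vartheta\in C_0^\infty(J)$ at scale $\tau'$, and put
\[
F=-\vartheta e^{-izt}Q\varphi,\qquad F'=-\vartheta e^{-i\bar zt}Q\bar\varphi .
\]
Apply the equations to $\vartheta e^{-izt}\Phi$ and $\vartheta e^{-i\bar zt}\bar\Phi$. Since $|W|\leq1$ and $\gamma\tau'=\lambda^\delta$, the estimate \eqref{energy} and its adjoint give
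\[
e^{-\gamma t}\tilde RF=\vartheta e^{-iEt}\Phi+O(\lambda^{-\delta}\norm\vartheta),\qquad e^{\gamma t}R_2^*F'=\vartheta e^{-iEt}\bar\Phi+O(\lambda^{-\delta}\norm\vartheta).
\]
By \eqref{lower}, $|\pair{(\tilde R-R_2)F,F'}|\geq\tau'/C$.

Use a partition of unity in time, with supports of length $\tau$ centred at points $t_i$, to write $F=\sum e^{\gamma t_i}\phi_i$ and $F'=\sum e^{-\gamma t_k}\phi_k'$. The functions $\phi_i,\phi_k'$ satisfy the stated upper bounds. By causality, only pairs with $t_k\geq t_i-\tau$ contribute, and for these $e^{\gamma(t_i-t_k)}\leq2$. There are $O(\lambda^{10\delta})$ pairs, so one of them has $|\pair{(\tilde R-R_2)\phi_i,\phi_k'}|\geq2\lambda^{-2}$.

Finally we use Proposition \ref{forward}(iii) with $r=q$. Its second part gives $\pair{(R_1-\tilde R)\phi_i,\phi_k'}\approx0$, so $|\pair{D\phi_i,\phi_k'}|\geq\lambda^{-2}$. Its first part then forces $t_k-t_i>2\tau$.
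\end{proof}

\section{Cancellation of the Boundary Data}

Let $D_q$ denote the operator $D$ for $W=W_1+\dots+W_{q-1}$. Let $\mathsf E_q$ be the supremum of $|\pair{D_qf,h}|$ over all $f,h$ of norm at most one which are supported in $I_q\times\Omega_q$ and lie in the channels $|m|\leq K_q$.

\begin{proposition}\label{step}
If $\mathsf E_q\leq\eps_q$, there is a correction $W_q$ of level $q$ such that, for every $k$,
\begin{equation}\label{stepest}
\norm{W_q}_{C^k}\leq C_k\mu_q^{4+801k}\eps_q^{1/4},\qquad\mathsf E_{q+1}\leq\mu_q^{20}\big(C\eps_q^{5/4}+C_k\lambda_q^{-k}\big).
\end{equation}
\end{proposition}

The rest of this section proves the proposition. We keep the notation of Section 3, so that $D=D_q$.

\subsection{Definition of the Correction}
Let $I'$ be the interval halfway between $I_{q+1}$ and $I_q$. Choose cut-offs $0\leq\vartheta_i(t)\leq1$, supported in intervals $J_i\subset I_q$ of length $\tau$ with bounded overlap, such that $\Theta=\sum\vartheta_i^2$ equals $1$ on $I'$. Choose $\tilde\chi\in C_0^\infty(\Gamma';[0,1])$ equal to $1$ on $\supp\chi'$.

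Let $\mathcal F$ consist of the functions $\psi=\vartheta_i\tilde\chi e$, each placed in one channel $|m|\leq\mu$. Here $e$ runs over those elements of the orthonormal Fourier basis of $L^2(J_i\times\Gamma')$ whose frequencies are at most $\lambda^{2+3\delta}$ in $t$ and $\lambda^{1+3\delta}$ in $x$. Then $\norm\psi\leq1$ and $\#\mathcal F\leq\mu\lambda^3$. Let $\mathcal P$ be the set of pairs $(\psi,\psi')\in\mathcal F^2$ for which the time interval of $\psi'$ begins more than $\tau'$ after that of $\psi$ ends. We have $8\,\#\mathcal P\leq\mu^3$.

To each pair we assign two storage channels $\ell_1,\ell_3$ and an echo channel $\ell_2$. We require that the whole collection of assigned channels satisfies
\begin{equation}\label{sidon}
\Big|\sum_\ell d_\ell\,\ell\Big|>K\qquad\text{for all integers }d_\ell\text{ with }1\leq\sum|d_\ell|\leq8 .
\end{equation}
They can be chosen one after another. At each choice, at most $C(\mu^3)^7K=C\mu^{391}$ integers are excluded, out of about $\mu^{393}$.

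Fix a pair $(\psi,\psi')$, lying in channels $m,m'$. Apply Lemma \ref{echo} in channel $\ell_2$, on an interval between the time intervals of $\psi$ and $\psi'$, to get $\phi,\phi'$. Let $\mathsf e,\mathsf e'$ be given by Lemma \ref{storage} for $\ell_1,\ell_3$. Define $\sigma,\sigma'$ by
\begin{equation}\label{sigma}
\sigma=\eps^{1/4},\qquad\sigma^3\,\overline{\sigma'}\,\pair{D\phi,\phi'}=\pair{D\psi,\psi'} .
\end{equation}
Since $\mathsf E_q\leq\eps$, we have $|\sigma'|\leq\lambda^2\eps^{1/4}$. Identifying a function in one channel with a scalar function of $(t,x)$, put
\begin{align*}
B_1&=B\big[\sigma\,\overline{Q^*\psi/\mathsf e}\,;m,\ell_1\big],&B_2&=B\big[\sigma\phi/\mathsf e\,;\ell_1,\ell_2\big],\\
B_4&=B\big[\sigma\,\overline{Q^*\psi'/\mathsf e'}\,;m',\ell_3\big],&B_3&=B\big[\sigma'\phi'/\mathsf e'\,;\ell_3,\ell_2\big].
\end{align*}
The time supports of $B_1,B_2,B_3,B_4$ are disjoint and occur in this order. Each coefficient $c$ satisfies
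\[
|\d_t^k\d_x^lc|\leq C_{kl}\lambda^6\eps^{1/4}s^{2k}\lambda^{(1+3\delta)l},
\]
with constants depending only on $b$ and the fixed cut-offs. We define the real function
\[
W_q=\sum_{\mathcal P}\sum_{i=1}^4(B_i+B_i^*).
\]
It satisfies $|W_q|\leq\mu^4\eps^{1/4}$ and \eqref{corr}, so it is a correction of level $q$. Each derivative costs at most a factor $\mu^{801}$, which proves the first estimate in \eqref{stepest}.

\subsection{Reduction to Regular Waves}
We must estimate $\pair{D_{q+1}f,h}$ for $f,h$ as in the definition of $\mathsf E_{q+1}$. We first apply Proposition \ref{forward} and its adjoint with $p=r=q$. By (iv), we may assume that $f$ and $h$ lie in the channels $|m|\leq\mu$.

By (ii), $D_{q+1}f$ agrees on $\Omega_{q+1}$, up to a negligible term, with a function whose $k$th time derivative is $O(\lambda^{(2+6\delta)k})$. Take $\vartheta\in C_0^\infty(I';[0,1])$ equal to $1$ on $I_{q+1}$, and $\varrho\in C_0^\infty(\R;[0,1])$ equal to $1$ near $0$. Since $s^2=\lambda^{2+8\delta}$, replacing $h$ by $\vartheta\varrho(i\d_t/s^2)h$ causes a negligible error. The same then applies to $f$. Thus we may assume that $f,h$ are supported in $I'\times\Omega_{q+1}$ and
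\[
\norm{\d_t^kf}+\norm{\d_t^kh}\leq C_ks^{2k}.
\]

Put $u=R_2f$ and $y=R_1^*h$. On $S=(9,x_{q+1})$ we have $L^kR_2^0f=R_2^0(i\d_t)^kf$. By Lemma \ref{smooth}, $u$ is $s$-smooth on $S$. On $\Gamma$ it solves $i\d_tu+\d_x^2u=0$, so it is regular. The same holds for $y$. By Proposition \ref{forward}(i) and interpolation, the parts of $u,y,Qu,Qy$ in the channels $|m|>K$ are negligible.

The identity \eqref{resolvent}, applied to the perturbation $W_q$, gives
\begin{equation}\label{series}
\pair{D_{q+1}f,h}=\sum_{a+a'\leq4}\big\langle(-R_1W_q)^aD(-W_qR_2)^{a'}f,h\big\rangle+O(\mu^{20}\eps^{5/4}).
\end{equation}

\subsection{The Term of Order Zero}
We claim that, up to an error $O(\mu^3\lambda^{-k})$ for every $k$,
\begin{equation}\label{zero}
\pair{Df,h}=\sum_{(\psi,\psi')\in\mathcal P}\pair{Qu,\psi}\pair{D\psi,\psi'}\pair{\psi',Qy}.
\end{equation}
For both $j$ we have $P_j(\chi u)=f+Qu$. Hence $Df=-DQu$, and likewise $D^*h=-D^*Qy$. Since $u$ vanishes before $I'$ and $y$ vanishes after $I'$, causality gives
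\[
\pair{Df,h}=\pair{DQu,Qy}=\pair{D\Theta Qu,\Theta Qy}.
\]
We have $\norm{Qu}+\norm{Qy}\leq C\lambda^3$. By Proposition \ref{forward}(iv) with $p=r=q-1$, and its adjoint, we may keep only their channels $|m|\leq\mu$.

By Proposition \ref{forward}(ii) with $p=q-1$ and $r=q$, the operators $D$ and $D^*$ send unit vectors in the channels $|m|\leq K_{q+1}$, up to negligible terms, to functions $Y$ with
\begin{equation}\label{Y}
\norm{\d_t^kY}_{L^2(I\times\Gamma)}\leq C_k\lambda^{(2+2\delta)k},\qquad\norm{\d_x^kY}_{L^2(I\times\Gamma)}\leq C_k\lambda^{(1+2\delta)k}.
\end{equation}
The Fourier coefficients of $\vartheta_i\tilde\chi Y$ beyond the range defining $\mathcal F$ therefore have negligible $\ell^2$ norm. By Parseval's identity, $\pair{\Theta F,Y}\approx\sum_{\mathcal F}\pair{F,\psi}\pair{\psi,Y}$ for $F=\Pi_\mu Qu$ and for $F=\Pi_\mu Qy$. Using this once on each side of $D$, we obtain \eqref{zero} with the sum taken over $\mathcal F^2$.

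For a pair outside $\mathcal P$, either $\pair{D\psi,\psi'}=0$ by causality, or both time supports lie in an interval of length $3\tau'\leq\lambda_{q-1}^{-1-3\delta}$. In the second case $\pair{D\psi,\psi'}\approx0$, by Proposition \ref{forward}(iii) with $r=q-1$. This proves \eqref{zero}.

\subsection{The Terms of Order One to Four}
Expand $W_q$ in the remaining terms of \eqref{series}. This gives $O(\mu^{12})$ monomials. Each contains a group of pulses to the left of $D$ and a group to the right. Call a group, possibly empty, \emph{balanced} if each $B_i$ occurs in it as often as $B_i^*$.

For each pair in $\mathcal P$, let $\nu_i$ be the number of occurrences of its $B_i$ in the monomial, minus that of $B_i^*$. The pulses change the channel in total by
\[
\sum_{\mathcal P}\big[(\nu_1-\nu_2)\ell_1+(\nu_2+\nu_3)\ell_2+(\nu_4-\nu_3)\ell_3\big]+O(\mu).
\]
By Proposition \ref{forward}(i), the other factors change it by at most $K/20$, up to a negligible error. By \eqref{sidon}, the monomial is therefore negligible unless $(\nu_1,\nu_2,\nu_3,\nu_4)$ is a multiple of $(1,1,-1,-1)$ for every pair. As there are at most four pulses, either the whole monomial is balanced, or it consists of the four pulses of one pair. We distinguish three cases.

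\emph{Case 1: one of the two groups is balanced.} Then each group changes the channel by $O(\mu)$. Up to a negligible error, $D$ is evaluated between functions supported in $I_q\times\Omega_q$ and in the channels $|m|\leq K$. Since $\mathsf E_q\leq\eps$ and at least one pulse is present, the monomial is $O(\lambda^6\eps^{5/4})$ plus a negligible term.

\emph{Case 2: the monomial is balanced, but the two groups are not.} Then some pulse occurs, with or without a star, on both sides of $D$. Let $J$ be its time interval. By causality we may replace $D$ by $1_JD1_J$. All channels involved are at most $9\kappa\leq K_{q+1}$ in modulus, up to a negligible error. The monomial is negligible by Proposition \ref{forward}(iii) with $r=q$.

\emph{Case 3: the monomial consists of the four pulses of one pair, and neither group is empty.} By causality it vanishes unless the pulses, read from right to left, are
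\[
B_1,B_2,B_3^*,B_4^*\qquad\text{or}\qquad B_1^*,B_2^*,B_3,B_4 .
\]
In the second arrangement, note that $u_{\ell_1}\approx0$. Lemma \ref{nonres} shows that $DB_1^*u\approx0$ and $B_2^*R_2B_1^*u\approx0$, so the monomial is negligible.

In the first arrangement, Lemmas \ref{nonres} and \ref{storage} give $DB_1u\approx0$ and $D^*B_4y\approx0$. Thus the only monomial left is
\begin{equation}\label{main}
\pair{DB_2R_2B_1u,\ B_3R_1^*B_4y}.
\end{equation}
By Lemma \ref{nonres}, we may replace $B_1u$ here by $F=\sigma\overline{(Q^*\psi/\mathsf e)}\,u_m$ in channel $\ell_1$. We have $\pair{F,\mathsf e}=\sigma\pair{Qu,\psi}$. Lemma \ref{storage}, and the same argument for $y$, now give
\begin{align*}
B_2R_2B_1u&\approx-i\sigma^2\pair{Qu,\psi}\phi+\sigma(\phi/e_0)F^\perp,\\
B_3R_1^*B_4y&\approx i\sigma\sigma'\pair{Qy,\psi'}\phi'+\sigma'(\phi'/e_0')F'^\perp,
\end{align*}
both in channel $\ell_2$. If $Y$ satisfies \eqref{Y}, then $\lambda^{-3}\bar\phi Y/e_0$ is an admissible test function in Lemma \ref{storage}. Hence $F^\perp$ contributes a negligible amount to \eqref{main}, and so does $F'^\perp$. By \eqref{sigma}, the monomial \eqref{main} equals, up to a negligible term,
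\[
-\sigma^3\overline{\sigma'}\pair{Qu,\psi}\pair{D\phi,\phi'}\pair{\psi',Qy}=-\pair{Qu,\psi}\pair{D\psi,\psi'}\pair{\psi',Qy}.
\]
The sum of these terms over $\mathcal P$ cancels \eqref{zero}. Adding the errors from all monomials, we obtain the second estimate in \eqref{stepest}. This proves Proposition \ref{step}. \qed

\section{Proof of Non-Uniqueness}

We first pass to the limit on the disc.

\begin{proposition}\label{limit}
For each of the three choices of $(h_m,h_m')$, there are $\mu_0$, $(N_q)$ and a smooth real function $W$, supported in $\{10\leq x<11\}$, with the following property. If $F\in L^2$ is supported in $(0,T)\times\{x>11\}$, then the solutions of $(i\d_t-L_j+W)u_j=F$ with $u_j|_{t=0}=0$ agree on $(0,T)\times\{x>11\}$.
\end{proposition}

\begin{proof}
By Proposition \ref{forward}(iv) with $p=r=0$, the second estimate in \eqref{stepest} also holds for $q=0$. Its constants $C_k$ do not depend on $\mu_0$ or $(N_q)$, so we may choose these parameters now.

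Take $N_0=1000$, and take $\mu_0$ so large that all earlier requirements hold and
\begin{equation}\label{choice}
N_q\leq\log\log\mu_q,\qquad C_{2N_q^2}\leq\mu_q
\end{equation}
for $q=0$. Put $N_{q+1}=N_q+1$ if \eqref{choice} then holds at level $q+1$, and $N_{q+1}=N_q$ otherwise. Then \eqref{adm} and \eqref{choice} hold for all $q$, and $N_q\to\infty$ because $\mu_q\to\infty$.

With $k=2N_q^2$, the second estimate in \eqref{stepest} becomes
\[
\mathsf E_{q+1}\leq C\mu_q^{20-5N_q/4}+\mu_q^{21-2N_q}\leq\mu_q^{-1.1(N_q+1)}\leq\eps_{q+1}.
\]
By induction we obtain corrections $W_q$ with $\mathsf E_q\leq\eps_q$ for all $q\geq1$. Since $N_q\to\infty$, the first estimate in \eqref{stepest} shows that $W=\sum W_q$ converges in every $C^k$. The solution operators for the partial sums converge in norm to those for $W$.

Let $F,h$ be supported in $(0,T)\times\{x>11\}$ and have finitely many channels. For large $q$ we have $|\pair{D_qF,h}|\leq\eps_q\norm F\norm h$, which tends to $0$. Such functions are dense, and the proposition follows.
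\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
Formula \eqref{gAV} turns Proposition \ref{limit} into a statement about two smooth triples $(g_j,A_j,V_j)$ on $X$. They agree for $x>7$, and $A_j$ and $V_j$ vanish for $x\geq11$.

Let $\Sigma$ be a point if $\dim M=2$, and the round sphere of dimension $\dim M-2$ otherwise. Give $X\times\Sigma$ the product metrics. The conclusion of Proposition \ref{limit} remains true there, since conjugation by $e^{it\Delta_\Sigma}$ removes the additional Laplacian. Embed $X\times\Sigma$ in $O$, as a disc or as a tubular neighbourhood of a sphere. Extend $g_1,g_2$ to $M$ so that they agree outside $X\times\Sigma$ and equal $g_0$ outside $O$. Extend $A_j,V_j$ by zero and multiply them by the $n\times n$ identity matrix.

Let $u_1$ solve \eqref{ibvp} for the first triple. It belongs to $L^2(0,T;H^2(M))$; see \cite[Section 2]{T}. Let $\zeta(x)$ equal $1$ near $\{x\leq11\}$ and vanish near $x=12$. Then $\zeta u_1$ solves the first equation on $X\times\Sigma$ with source $F=[\Delta,\zeta]u_1$, which is supported in $\{x>11\}$. Let $\tilde u$ solve the second equation on $X\times\Sigma$ with the same source and zero initial and boundary data. By Proposition \ref{limit}, $\tilde u=\zeta u_1$ for $x>11$, so $\tilde u$ extends by zero to $M$. The function
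\[
u_2=(1-\zeta)u_1+\tilde u
\]
solves \eqref{ibvp} for the second triple and equals $u_1$ near $\d M$. Hence the two Dirichlet-to-Neumann maps coincide. It remains to show that the triples are inequivalent.

For Theorem \ref{t1} we have $g_1=g_2$, $A_1=A_2=A$ and $V_1-V_2=v_2-v_1\neq0$. Since $A$ is scalar, a gauge $G$ which preserves it satisfies $dG=0$. The boundary condition then gives $G=\Id$, and \eqref{gauge} would force $V_1=V_2$.

For Theorem \ref{t2}(a) we have $g_1=g_2$, while $\beta_1-\beta_2=b(x-2)-b(x-3)$. Thus the scalar curvature forms $dA_1$ and $dA_2$ differ. Apply \eqref{gauge} to the $j$th pair with $G_j=\exp(i\int_0^tV_j\,dt')$. This removes the potential, and changes neither the curvature nor the data. A scalar curvature form is unchanged by every gauge transformation, so the resulting connections are inequivalent at each time.

For Theorem \ref{t2}(b) we have $A_1=A_2$, while $\rho_1$ and $\rho_2$ differ, but only within $[2,4]$. Suppose that $\Psi:(M,g_1)\to(M,g_2)$ is an isometry fixing $\d M$. On the connected set $M\setminus\{x\leq4\}$, both $\Psi$ and the identity are local isometries, and they agree to first order on $\d M$. They therefore agree on that set. The radial lines are unit-speed geodesics of both metrics, so $\Psi$ is also the identity on $\{x\leq4\}$. This contradicts $\rho_1\neq\rho_2$.
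\end{proof}

\end{document}
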